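\documentclass[onecolumn,nofootinbib,prd,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Fermionic pole-skipping with a scalar condensate at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the full tower of pole-skipping points of a charged fermion with dipole and Yukawa couplings in a general static planar black hole, backreaction included. A tower of complex momenta arises from an analytic near-horizon background if and only if it grows at most linearly with the order and its power sums obey an explicit set of binomial identities. The same binomial sums give in closed form every Taylor coefficient of the conformal metric, the gauge potential and the two coupling profiles. For a condensing scalar we prove that, outside a countable set of fermion charges, every momentum of every order is shifted with exponent $1/2$ (real scalar) or $1$ (charged scalar) and with non-zero amplitude. Exceptions do occur: in Reissner-Nordstr\"om-AdS$_4$ we exhibit a fermion for which the real-scalar exponent is $1/4$.
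\end{abstract}

\maketitle

\section{Introduction}

Holography turns the real-time response of a strongly coupled thermal system into a wave equation on a black hole \cite{Maldacena,SonStarinets,IqbalLiu}. The retarded Green's function is read off from the solution that falls into the horizon. At isolated complex values of $(\omega,k)$ this solution is not unique and the Green's function takes the form $0/0$. These pole-skipping (P-S) points were first noticed in connection with chaos \cite{Grozdanov,BlakeLeeLiu}. They were then found in infinite towers at the Matsubara frequencies of bosons \cite{BlakeDavisonVegh} and fermions \cite{Ceplak}. The frequencies are known in great generality \cite{Ning}. The momenta depend on the state, and the determinants that fix them grow with the order.

The momenta have been used to probe phase transitions \cite{AbbasiLandsteiner,Natsuume26}. For fermions, Baishya, Chakrabarti and Maity \cite{BCM} coupled a Dirac field to a probe scalar condensate in Reissner-Nordstr\"om-AdS$_4$ (RN-AdS$_4$) through dipole and Yukawa terms. They found that the momenta move as $(T_c-T)^{1/2}$ for a real scalar and as $T_c-T$ for a charged one. They displayed the two lowest orders and, on the basis of computer algebra, stated that these laws hold at every order.

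The closest all-order results concern scalar probes. Lu, Ran and Wu \cite{LRWletter,LRW,RLW} showed that the P-S momenta determine the metric through a recursive algorithm. They also showed that the momenta obey universal polynomial constraints, with a general formula for the constraints of degree one and a recursion for the others. Li, Yuan and Ge \cite{LiYuanGe} obtained the scalar momenta at any fixed order near extremality. A formula for the sum of the momenta at a given order was conjectured earlier in a model with a chiral anomaly \cite{AbbasiTabatabaei}.

Here we solve the fermionic problem at all orders and at any non-zero temperature. The idea of inverting P-S data, and of finding constraints from their redundancy, is due to Refs.~\cite{LRWletter,LRW}. We go beyond that work in three ways. All constraints, and the inversion itself, are obtained in closed form. The inversion recovers the gauge field and the condensate couplings along with the conformal geometry. Finally, the constraints and a growth bound are shown to be \emph{sufficient}, so that we know exactly which towers can occur. The same method proves the scaling laws of Ref.~\cite{BCM} at all orders for generic charge and shows that they can fail otherwise. It also puts the constraints of Refs.~\cite{LRWletter,LRW} of every degree in closed form.

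Section~\ref{sec:setup} describes the backgrounds and the two condensates. Section~\ref{sec:ps} states the general results and applies them to real and charged scalars. Section~\ref{sec:disc} discusses their scope. The proofs are in the appendices.

\section{Set-up}\label{sec:setup}

Consider a static, planar, non-extremal black hole in $d+2$ dimensions that is analytic at its horizon. The ratio $z=-g_{tt}/g_{xx}$ has a simple zero there and can serve as a local radial coordinate. With $z=y^2$,
\begin{equation}\label{metric}
ds^2=R(z)^2\left[-y^2dt^2+w(z)^2dy^2+d\vec x^{\,2}\right],\qquad A=A_t(z)\,dt ,
\end{equation}
where $R,w,A_t$ are real and analytic near $z=0$, and
\begin{equation}\label{hor}
w(0)=1/\kappa,\qquad A_t(0)=0,\qquad \kappa=2\pi T .
\end{equation}
We write $h=1/w$. For any series $N(z)$, the symbol $N_j$ or $[N]_j$ denotes the coefficient of $z^j$. No field equation is assumed, so the scalar may backreact.

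Our main example is the RN-AdS$_4$ background of Ref.~\cite{BCM}, with the horizon at $r=1$:
\begin{equation}\label{RN}
R=r,\qquad z=f(r)=1+\frac{3\eta}{r^4}-\frac{1+3\eta}{r^3},\qquad h=\frac{r^2f'}{2},\qquad A_t=\mu\Big(1-\frac1r\Big).
\end{equation}
Here $\mu=\sqrt{3\eta}$, $4\pi T=3(1-\eta)$, and a prime denotes $d/dr$.

\subsection{Real scalar field}\label{sec:real}

On the background \eqref{RN} the real probe scalar obeys
\begin{equation}\label{KG}
(r^4f\phi')'=r^2(m_\phi^2+\phi^2)\phi .
\end{equation}
We take $-9/4<m_\phi^2<-3/2$ and standard quantization, so that a source-free solution falls faster than $r^{-3/2}$. In this range the scalar is known to condense through a mean-field transition \cite{ILMS}, which we take as input. At $T_c$ the linearized equation has a positive source-free solution $\psi$ with $\psi(1)=1$. Below $T_c$,
\begin{equation}\label{mf}
\phi=\phi_h\psi+O(\phi_h^3),\qquad \phi_h^2=\gamma^2(T_c-T)+O\big((T_c-T)^2\big).
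\end{equation}
Integrating \eqref{KG} against $\psi$ gives $\gamma^2=4\pi\int(r-1)\psi'^2dr\big/\int r^2\psi^4dr>0$.

We shall need two further facts:
\begin{equation}\label{facts}
\psi'(1)=\frac{m_\phi^2}{4\pi T_c},\qquad 4\pi T_c<\frac32 .
\end{equation}
The first is regularity at the horizon. For the second, note that $v=r^{-3/2}$ satisfies
\[
(r^4fv')'+\tfrac94r^2v=-\tfrac94r^{-7/2}\left[(1+3\eta)r-5\eta\right].
\]
Integrated against $\psi$ at $T_c$, the left side gives $(m_\phi^2+\frac94)\int r^2v\psi\,dr>0$. The right side is nowhere positive if $\eta\le1/2$. Hence $\eta>1/2$ at $T_c$.

\subsection{Charged scalar field}\label{sec:charged}

For a scalar $\tilde\phi$ of charge $q_s$, taken real by a choice of phase, the term $-q_s^2A_t^2\tilde\phi/f$ is added to the right side of \eqref{KG}. Since $A_t^2/f$ increases with $\eta$, this adds a positive term to the numerator of $\gamma^2$, and \eqref{mf} keeps its form. Since $A_t^2/f$ vanishes at the horizon, the first relation in \eqref{facts} is also unchanged.

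\section{Pole-skipping analysis}\label{sec:ps}

The probe fermion has charge $q$ and obeys
\begin{equation}\label{dirac}
\left(\slashed D-m-gU-ipU\slashed F\right)\Psi=0,\qquad \slashed F=\tfrac12\Gamma^{\underline{ab}}F_{\underline{ab}} .
\end{equation}
Here $U=\phi$ for the real scalar and $U=|\tilde\phi|^2$ for the charged one. The dipole coupling is $p$. The Yukawa coupling is $g$, with the sign used in the component equations of Ref.~\cite{BCM}. The couplings enter through
\begin{equation}\label{MP}
M=R\,(m+gU),\qquad P=\frac{2pU h\,\partial_zA_t}{R},\qquad \Delta=P+iM,\qquad\bar\Delta=P-iM .
\end{equation}
Take $\Psi\propto e^{-i\omega t+ikx}$ and set $\omega=-i\kappa\nu$. Equation \eqref{dirac} splits into two-component blocks (Appendix~\ref{app:dirac}). Up to $k\to-k$, each block is an eigenvalue problem for the momentum:
\begin{equation}\label{H}
k\chi=H\chi,\qquad H=\begin{pmatrix}\Delta&-iD_-\\ iD_+&\bar\Delta\end{pmatrix},\qquad D_\pm=\frac{h\theta\pm\alpha}{y},
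\end{equation}
with $\theta=y\partial_y$ and $\alpha=\kappa\nu+iqA_t$. We work with the block \eqref{H} throughout.

\subsection{P-S at all orders}

The operator $H$ depends on four real functions $(w,\,qA_t,\,P,\,M)$. By \emph{near-horizon data} we mean any four real functions that are analytic near $z=0$ and satisfy \eqref{hor}. The first step is to write the determinant condition of Refs.~\cite{BlakeDavisonVegh,Ceplak} as the characteristic equation of an explicit matrix.

\medskip\noindent\textbf{Result 1.} \emph{Pole-skipping occurs only at $\nu=\nu_n\equiv n+\frac12$, $n=0,1,\dots$. The momenta $k_{n,a}$ of order $n$, counted with multiplicity, are the $2n+1$ roots of $\cP_n(k)=\det(k-K_n)$. The rows and columns of $K_n$ run from $0$ to $2n$, and its only non-zero entries are}
\begin{equation}\label{K}
(K_n)_{l+2j,\,l}=P_j+(-1)^l\,iM_j,\qquad
(K_n)_{l+2j-1,\,l}=i\left[\alpha_j+(-1)^l(l-\nu)h_j\right],
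\end{equation}
\emph{with $j\ge0$ and $\nu=\nu_n$.}\medskip

The trace of \eqref{K} gives an exact sum rule at every order:
\begin{equation}\label{S1}
\sum_ak_{n,a}=(2n+1)P_0+iM_0 .
\end{equation}
To go further, define the power sums $S_s(n)=\sum_ak_{n,a}^s$ and the combinations
\begin{equation}\label{X}
X_s(n)=\frac{1}{(4\pi T)^{2n}\,n!^2}\sum_{l=0}^n(-1)^l\binom{2n+1}{n-l}\left[\re S_s(l)+i\,\frac{2l+1}{2n+1}\,\im S_s(l)\right].
\end{equation}
These involve boundary quantities only. Our main result, proved in Appendices~\ref{app:sums} and \ref{app:inverse}, is the following.

\medskip\noindent\textbf{Result 2.} \emph{Fix $T>0$, and let an unordered list of $2n+1$ complex numbers $k_{n,a}$ be given for each $n\ge0$. These are the P-S momenta of some near-horizon data if and only if}
\begin{align}
&X_s(n)=0\quad\text{\emph{for all }}n\ge1\text{\emph{ and }}1\le s\le 2n-1,\label{constraints}\\
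&|k_{n,a}|\le C\,(n+1)\quad\text{\emph{for some constant }}C.\label{growth}
\end{align}
\emph{The data are then unique. They are given by the convergent series}
\begin{equation}\label{inversion}
\boxed{\;W\equiv w\,(\kappa+2iqA_t)=\sum_{n\ge0}X_{2n}(n)\,z^n,\qquad
Y\equiv PW+iM=\sum_{n\ge0}\frac{X_{2n+1}(n)}{2n+1}\,z^n.\;}
\end{equation}

For real $z$ the four functions are separated by
\begin{equation}\label{separate}
w=\frac{\re W}{\kappa},\qquad qA_t=\frac{\kappa\im W}{2\re W},\qquad P=\frac{\re Y}{\re W},\qquad M=\im Y-P\im W .
\end{equation}
Thus at order $n\ge1$ the lower orders fix $2n-1$ of the first $2n+1$ power sums, by a rule that is the same for every theory. The remaining two encode the $n$th Taylor coefficients of the background.

The BTZ black hole with $\kappa=1$ and $q=g=p=0$ provides a check. It has $w=(1-z)^{-1/2}$ and $M=mw$. Its known momenta \cite{Ceplak} at orders $0,1,2$ are $i$ times
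\[
\{m\},\qquad\{m\pm1,\,-m\},\qquad\{m\pm2,\,m,\,-m\pm1\}.
\]
Inserting them in \eqref{X} gives $X_3(2)=0$, $W_2=3/8$ and $Y_2=3im/8$, as required.

\subsection{P-S with real scalar coupling}

In RN-AdS$_4$ we have $M=r(m+g\phi)$ and $P=p\mu\phi/r$, so \eqref{S1} becomes
\begin{equation}\label{S1real}
\sum_ak_{n,a}=im+\left[(2n+1)p\mu+ig\right]\phi_h .
\end{equation}
For $n=0$ this is the zeroth-order momentum of Ref.~\cite{BCM}. At every order, and at every temperature, the sum of the momenta is exactly linear in the horizon value of the scalar.

Result 2 gives the radial profile as well. In the dipole model ($g=0$), suppose that $m,q,p$ are known and non-zero and that the horizon carries an electric field. Then $R=M/m$, and $\phi$ follows from \eqref{MP}. A single fermionic Green's function therefore determines the metric, the gauge field and the condensate near the horizon of a fully backreacted solution. In the Yukawa model it determines $w$, $qA_t$ and the product $R(m+g\phi)$. Nothing more can be extracted, since $R$ does not appear separately in \eqref{H}.

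\subsubsection{Effect of the real condensate near $T_c$}

The sum rule does not say how each individual momentum moves. To settle this, consider any family of backgrounds, backreacted or not, with the following properties as $T\to T_c^-$, understood for each Taylor coefficient in $z$:
\begin{itemize}
\item $R$, $w$ and $A_t$ differ from their critical values by $O(T_c-T)$, and $\partial_zA_t(0)\ne0$ at $T_c$;
\item $U=\epsilon\,U^{(1)}(z)+o(\epsilon)$, where $\epsilon\to0$ and $U^{(1)}(0)\neq0$.
\end{itemize}
Switch on either $p$ or $g$. In the Yukawa case with $m=0$, assume also that $\partial_z(RU^{(1)})\neq0$ at the horizon. Let $k^{\rm free}_{n,a}$ be the momenta in the same geometry with $g=p=0$.

\medskip\noindent\textbf{Result 3.} \emph{For each $n$ there is a finite set of charges $q$ outside which the $2n+1$ momenta are distinct at $T_c$ and}
\begin{equation}\label{shift}
k_{n,a}-k^{\rm free}_{n,a}=C_{n,a}\,\epsilon+o(\epsilon),\qquad C_{n,a}\ne0\ \text{ \emph{for every} }a .
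\end{equation}
\emph{Outside a countable set of charges, \eqref{shift} therefore holds at all orders.}\medskip

The proof is in Appendix~\ref{app:critical}. For the model of Sec.~\ref{sec:real}, $\epsilon=(T_c-T)^{1/2}$ and $U^{(1)}=\gamma\psi$. The extra assumption at $m=0$ is automatic, because \eqref{facts} gives $(r\psi)'(1)=1+m_\phi^2/4\pi T_c<0$. Simple roots $k^{\rm free}_{n,a}$ drift only by $O(T_c-T)$. So for every mass, either coupling, and all but countably many charges,
\begin{equation}\label{half}
k_{n,a}(T)-k_{n,a}(T_c)\simeq C_{n,a}\,(T_c-T)^{1/2},\qquad C_{n,a}\ne0,\qquad\text{for all }n,a .
\end{equation}
The restriction on the charge cannot be dropped, as we show in Appendix~\ref{app:quarter}.

\medskip\noindent\textbf{Result 4.} \emph{In the model of Sec.~\ref{sec:real} with $q=0$, there is a fermion mass $m_*$ with $6-12\pi T_c<m_*^2<6-8\pi T_c$ for which two first-order momenta coincide at $T_c$. With either coupling they separate as}
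\begin{equation}\label{quarter}
k_{1,\pm}(T)-k_{1,\pm}(T_c)\simeq\pm C_*\,(T_c-T)^{1/4},\qquad C_*\ne0 .
\end{equation}

Reference~\cite{BCM} also describes the momenta of a massless fermion as vanishing above $T_c$. This holds for the zeroth-order momentum and for the sum \eqref{S1real}, but not for the individual higher momenta. For $m=0$ and $\phi=0$, Appendix~\ref{app:quarter} gives
\begin{equation}\label{S2}
\sum_ak_{n,a}^2=n(n+1)\left[(2n+1)(2-4\pi T)-2iq\mu\right].
\end{equation}

\subsection{P-S with charged scalar coupling}

Results 1 and 2 apply unchanged with $U=|\tilde\phi|^2$. In RN-AdS$_4$ the sum rule reads
\begin{equation}
\sum_ak_{n,a}=im+\left[(2n+1)p\mu+ig\right]|\tilde\phi_h|^2 ,
\end{equation}
and the inversion returns the gauge-invariant profile $|\tilde\phi|^2$.

\subsubsection{Effect of the charged condensate near $T_c$}

Now $\epsilon=T_c-T$ and $U^{(1)}=\gamma^2\psi^2$. For all but countably many charges, Result 3 gives
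\begin{equation}
k_{n,a}-k_{n,a}^{\rm free}\simeq C_{n,a}\,(T_c-T),\qquad C_{n,a}\neq0,\qquad\text{for all }n,a .
\end{equation}
In the massless Yukawa case this requires $m_\phi^2\ne-2\pi T_c$, which holds for the values $m_\phi^2=-2.1$, $T_c\approx0.0014$ reported in Ref.~\cite{BCM}. The shift is now of the same order as the thermal drift. In the probe limit that drift is smooth, so every momentum has a kink at $T_c$.

\section{Discussion}\label{sec:disc}

Result 2 is a bijection between near-horizon data and towers of momenta that obey \eqref{constraints} and \eqref{growth}. It is explicit in both directions, through \eqref{K} and \eqref{inversion}. It follows that any further relation valid for all such backgrounds is a consequence of these two conditions. The identities \eqref{constraints} also give a parameter-free test of whether a fermionic correlator can come from a bulk equation of the form \eqref{H}. Near a condensation point, the exponents proposed in Ref.~\cite{BCM} hold for every momentum at generic charge, while a collision of momenta can halve the exponent.

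The results have limits. The converse in Result 2 is local: it produces data near the horizon and imposes neither Einstein's equations nor AdS asymptotics. The exceptional charges in Result 3 are the real zeros of explicit polynomials, but we have not located them at general order. The error term in \eqref{shift} is not claimed to be uniform in $n$. Rotating horizons, and Majorana couplings that mix the fermion with its conjugate, are not covered and would be natural next cases.

\appendix

\section{Dirac equation and the P-S matrix}\label{app:dirac}

The usual rescaling $\Psi=(R^{d+1}y)^{-1/2}e^{-i\omega t+ikx}\chi(y)$ removes the spin connection \cite{LMV}. Equation \eqref{dirac} becomes
\begin{equation}
\left[\Gamma^{\underline y}\,h\partial_y-\frac{\alpha}{y}\Gamma^{\underline t}+ik\Gamma^{\underline x}-M-iP\,\Gamma^{\underline y}\Gamma^{\underline t}\right]\chi=0 .
\end{equation}
The product $\Gamma^{\underline y}\Gamma^{\underline t}\Gamma^{\underline x}$ commutes with each of its factors and squares to one. On an irreducible block we may therefore take $\Gamma^{\underline y}=\sigma_1$, $\Gamma^{\underline t}=i\sigma_2$ and $\Gamma^{\underline x}=\mp\sigma_3$. With the upper sign the two rows are
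\[
D_-\chi_2=i(k-\Delta)\chi_1,\qquad D_+\chi_1=-i(k-\bar\Delta)\chi_2,
\]
which is \eqref{H}. The lower sign reverses $k$.

Let $e_l$ be the spinor with $y^{l-\nu}$ in the upper slot for even $l$, and in the lower slot for odd $l$. In this basis $H$ has the entries \eqref{K}, for any $\nu$. It lowers $l$ by at most one, and the coefficient of $e_{l-1}$ in $He_l$ is
\begin{equation}\label{cl}
c_l=i\kappa\, l\quad(l\text{ even}),\qquad c_l=i\kappa\,(2\nu-l)\quad(l\text{ odd}).
\end{equation}
The ingoing solution is the Frobenius series $\chi=\sum_{l\ge0}x_le_l$ with $x_0=1$. It converges because $y=0$ is a regular singular point. Let $H^{(l)}$ be the block of $H$ with indices $0,\dots,l-1$. The first $l$ equations read $(k-H^{(l)})x=c_lx_le_{l-1}$, and Cramer's rule for $x_0$ gives
\begin{equation}\label{xl}
x_l=\frac{\det(k-H^{(l)})}{c_1c_2\cdots c_l}.
\end{equation}

The source and the response are independent linear functionals on the two-dimensional space of solutions. They vanish together exactly when the solution itself vanishes. If $\nu$ is not one of the $\nu_n$, then $\chi$ is holomorphic in $(\nu,k)$ and non-zero, so there is no pole-skipping.

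At $\nu=\nu_n$ only $c_{2n+1}$ vanishes in \eqref{xl}, and the holomorphic normalization nearby is $c_{2n+1}\chi$. At $\nu_n$ its coefficients with $l\le2n$ are zero. Its coefficient with $l=2n+1$ is a non-zero constant times $\cP_n(k)$, and the recursion makes all later ones proportional to this. So source and response vanish together precisely at the roots of $\cP_n$. These are also the momenta at which both $x_0$ and $x_{2n+1}$ are free, which is the near-horizon criterion of Ref.~\cite{Ceplak}. This proves Result 1.

\section{Power sums of the momenta}\label{app:sums}

Let $\mathcal F_l$ be the space of formal series in $e_l,e_{l+1},\dots$. At $\nu=\nu_n$ we have $c_0=c_{2n+1}=0$. Each of the four blocks of $H$ therefore preserves both $\mathcal F_0$ and $\mathcal F_{2n+1}$, as does multiplication by a power series in $z$. The matrix $K_n$ is the map induced by $H$ on the quotient $\mathcal F_0/\mathcal F_{2n+1}$. A similar truncation underlies quasi-exactly solvable problems \cite{Turbiner}. All traces below are taken on this finite-dimensional quotient, so they are cyclic. In particular,
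\begin{equation}
S_s(n)=\tr K_n^s=\sum_{l=0}^{2n}(H^s)_{ll}.
\end{equation}

\subsection{Dependence on the order}

\noindent\textbf{Lemma 1.} \emph{For each $s$ there is a polynomial $\hat S_s(\nu)$ of degree at most $2\lfloor s/2\rfloor+1$ such that $S_s(n)=\hat S_s(\nu_n)$ for all $n\ge0$. For real $\nu$, its real part is odd and its imaginary part is even.}\medskip

\emph{Proof.} A diagonal block of $H^s$ is a sum of products, each with an even number of factors $D_\pm$. Moving every $\theta$ to the right brings it to the form $\sum_j N^{(j)}(z)\,\theta^j$ with Laurent series $N^{(j)}$. Its diagonal element on $y^\lambda$ is $\sum_j[N^{(j)}]_0\lambda^j$. This is a polynomial in $(\lambda,\nu)$ of total degree at most $2\lfloor s/2\rfloor$. Call it $\mathsf a(\lambda,\nu)$ for the upper block and $\mathsf b(\lambda,\nu)$ for the lower block.

Conjugating all coefficients and sending $\nu\to-\nu$ takes $\alpha$ to $-\alpha$. This exchanges $iD_+\leftrightarrow-iD_-$ and $\Delta\leftrightarrow\bar\Delta$. Hence $\mathsf b(\lambda,\nu)=\bar{\mathsf a}(\lambda,-\nu)$, where the bar acts on coefficients.

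Choose a polynomial $\mathsf A$, of total degree at most $2\lfloor s/2\rfloor+1$, with $\mathsf A(\lambda+2,\nu)-\mathsf A(\lambda,\nu)=\mathsf a(\lambda,\nu)$. Then $\mathsf B(\lambda,\nu)=\bar{\mathsf A}(\lambda,-\nu)$ does the same for $\mathsf b$. The exponents run in steps of two, from $-\nu$ to $\nu-1$ in the upper slot and from $1-\nu$ to $\nu-2$ in the lower slot. Both sums telescope:
\begin{equation}\label{telescope}
\hat S_s=\mathsf A(\nu+1,\nu)-\mathsf A(-\nu,\nu)+\mathsf B(\nu,\nu)-\mathsf B(1-\nu,\nu)=\bar\Theta(-\nu)-\Theta(\nu),
\end{equation}
where $\Theta(\nu)=\mathsf A(-\nu,\nu)+\mathsf B(1-\nu,\nu)$. In the last expression the odd powers of $\nu$ have real coefficients and the even powers have imaginary ones. \hfill$\square$

\subsection{The two highest coefficients}

Let
\begin{equation}\label{I}
I_j=\int_{-1}^1(1-u^2)^jdu=\frac{2\cdot4^j\,j!^2}{(2j+1)!},\qquad\text{so that}\quad jI_{j-1}=\nu_jI_j\quad(j\ge1).
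\end{equation}

\noindent\textbf{Lemma 2.} \emph{Let $W=w(\kappa+2iqA_t)$ and $Y=PW+iM$. Up to terms of degree at most $2j-1$ in $\nu$,}
\begin{align}
\hat S_{2j}&=(-1)^jI_j(\kappa\nu)^{2j}\left(\nu\re W_j+i\nu_j\im W_j\right),\label{top1}\\
\hat S_{2j+1}&=(2j+1)(-1)^jI_j(\kappa\nu)^{2j}\left(\nu\re Y_j+i\nu_j\im Y_j\right).\label{top2}
\end{align}

\emph{Proof.} For $j=0$ these are $\hat S_0=2\nu$ and Eq.~\eqref{S1}. Let $j\ge1$.

\emph{Step 1: leading part of a trace.} Let $\mathcal B$ be a product of fixed series in $y$ and of $J$ factors $D_\pm$, acting within one slot. As in Lemma 1, its trace is a polynomial in $(\nu,q)$ of total degree at most $J+1$. Commuting $\theta$ past a function lowers the degree. Replacing the sum over exponents by half the integral from $-\nu$ to $\nu$ also changes only terms of lower degree. The part of total degree $J+1$ is therefore
\begin{equation}\label{symbol}
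\frac12\int_{-\nu}^{\nu}d\lambda\,\big[\mathcal B|_{\theta\to\lambda}\big]_0 .
\end{equation}

\emph{Step 2: the terms that contribute.} The off-diagonal part of $H$ squares to $\operatorname{diag}(L,\tilde L)$, with $L=D_-D_+$ and $\tilde L=D_+D_-$. Put $\mathcal T(N)=\tr NL^j+\tr N\tilde L^j$. Terms with at most $2j-2$ factors $D_\pm$ have degree at most $2j-1$. Dropping them and using cyclicity,
\begin{equation}\label{split}
\hat S_{2j}=\mathcal T(1),\qquad \hat S_{2j+1}=(2j+1)\left[\mathcal T(P)+i\big(\tr ML^j-\tr M\tilde L^j\big)\right].
\end{equation}

\emph{Step 3: the sum of the two traces.} Put $\xi=h\lambda$ in \eqref{symbol}. The part of $\mathcal T(N)$ of total degree $2j+1$ is
\begin{equation}\label{Ttop}
\left[Nw\int_{-h\nu}^{h\nu}(\xi^2-\alpha^2)^jd\xi\right]_j=(-1)^jI_j\left[Nw\,\alpha^{2j+1}\right]_j .
\end{equation}
To obtain the right side we moved the limits to $\pm\alpha$. This is allowed because $h\nu-\alpha=O(z)$ and the integrand has zeros of order $j$ at $\pm\alpha$, so the integral changes by $O(z^{j+1})$.

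The map $(\nu,q)\to(-\nu,-q)$ exchanges $L$ and $\tilde L$. Repeating \eqref{telescope} with $q\to-q$ in place of conjugation shows that $\mathcal T(N)$ is odd under this map. It thus has no part of total degree $2j$. Expanding $\alpha^{2j+1}$ in \eqref{Ttop} gives
\begin{equation}\label{T}
\mathcal T(N)=(-1)^jI_j(\kappa\nu)^{2j}\left[Nw\,(\kappa\nu+2i\nu_jqA_t)\right]_j+O(\nu^{2j-1}).
\end{equation}

\emph{Step 4: the difference of the two traces.} Cyclicity gives $\tr M\tilde L^j=\tr D_-MD_+L^{j-1}$. Since $[D_-,M]=2yh\,\partial_zM$,
\[
\tr ML^j-\tr M\tilde L^j=-\tr\left(2yh\,(\partial_zM)\,D_+L^{j-1}\right).
\]
By \eqref{symbol} this has total degree at most $2j$, with leading part
\[
-\left[\partial_zM\int_{-h\nu}^{h\nu}(\xi+\alpha)(\xi^2-\alpha^2)^{j-1}d\xi\right]_{j-1}=(-1)^jI_{j-1}\left[\alpha^{2j}\partial_zM\right]_{j-1}.
\]
Here moving the limits costs $O(z^j)$, which again does not contribute. The term in $\nu^{2j}$ is $(-1)^jjI_{j-1}(\kappa\nu)^{2j}M_j$. Inserting this and \eqref{T} in \eqref{split}, and using \eqref{I}, gives \eqref{top1} and \eqref{top2}. \hfill$\square$

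\section{Constraints, inversion and the converse}\label{app:inverse}

\emph{Constraints and inversion.} Let $Q(\nu)$ be an odd polynomial of degree at most $2n+1$, and let $c$ be its coefficient of $\nu^{2n+1}$. Its finite difference of order $2n+1$ on the nodes $\pm\nu_0,\dots,\pm\nu_n$ equals $(2n+1)!\,c$. Opposite nodes contribute equally, so
\begin{equation}\label{diff}
\sum_{l=0}^n(-1)^l\binom{2n+1}{n-l}Q(\nu_l)=\frac{(-1)^n}{2}(2n+1)!\,c .
\end{equation}
By Lemma 1 we may take $Q=\re\hat S_s+i(\nu/\nu_n)\im\hat S_s$ for any $s\le2n+1$. The left side is then the sum in \eqref{X}.

For $s\le2n-1$ the degree of $Q$ is at most $2n-1$. Then $c=0$, which is \eqref{constraints}. For $s=2n$ and $s=2n+1$, Lemma 2 gives $c=(-1)^nI_n\kappa^{2n}W_n$ and $c=(2n+1)(-1)^nI_n\kappa^{2n}Y_n$ respectively. With \eqref{I} these are the coefficients in \eqref{inversion}. Uniqueness of the data follows from \eqref{separate}.

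\emph{Necessity of the growth bound.} Choose $y_0>0$ such that the series for $h$, $qA_t$ and $\Delta$ converge absolutely at $z=y_0^2$. Use the norm $\|\sum x_le_l\|=\sum|x_l|y_0^l$. Since $|l-\nu_n|\le\nu_n$ for $0\le l\le2n$, Eq.~\eqref{K} gives
\[
|k_{n,a}|\le\|K_n\|\le\sum_{j\ge0}y_0^{2j}\left(|\Delta_j|+\frac{\nu_n|h_j|+|\alpha_j|}{y_0}\right)\le C(n+1).
\]

\emph{Sufficiency.} Suppose a tower obeys \eqref{constraints} and \eqref{growth}. The binomial coefficients in \eqref{X} add up to $4^n$, so
\[
|X_s(n)|\le\frac{(2n+1)\,C^s(n+1)^s}{\kappa^{2n}\,n!^2}.
\]
Since $(n+1)^n\le e^nn!$, this grows at most exponentially in $n$ for $s=2n$ and $s=2n+1$. Both series in \eqref{inversion} therefore converge near $z=0$. Also $W_0=X_0(0)=1$, so \eqref{separate} defines near-horizon data obeying \eqref{hor}.

These data have a P-S tower of their own. By what was proved above, it has the same $X_s(n)$ as the given tower for all $1\le s\le2n+1$. Assume the two towers agree below order $n$. The term $l=n$ in the sum \eqref{X} is $(-1)^nS_s(n)$, and the other terms involve only lower orders. Hence $S_1(n),\dots,S_{2n+1}(n)$ agree. By Newton's identities the two lists of order $n$ coincide. Induction on $n$, starting at $n=0$, completes the proof of Result 2.

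\section{Critical amplitudes at all orders}\label{app:critical}

At $T_c$ we have $\Delta=iM$ with $M=mR$. The coupling changes $\Delta$ by $\epsilon N$ in the dipole case and by $i\epsilon N$ in the Yukawa case, up to $o(\epsilon)$. By \eqref{MP} and our hypotheses, $N(z)$ is real and $N_0\ne0$. In the massless Yukawa case also $N_1\ne0$.

Let $\dot\cP_n$ be the derivative of $\cP_n$ in this direction, evaluated at $T_c$. A simple root depends analytically on the finitely many Taylor coefficients in \eqref{K}. So \eqref{shift} holds at a simple root, with $C_{n,a}=-\dot\cP_n/\partial_k\cP_n$. Consider
\begin{equation}\label{res}
\mathcal R_n(q)=\prod_a\partial_k\cP_n(k_{n,a})\,\dot\cP_n(k_{n,a}).
\end{equation}
This is symmetric in the roots of a monic polynomial whose coefficients are polynomials in $q$. It is therefore a polynomial in $q$. Result 3 holds wherever $\mathcal R_n\neq0$, so it is enough to show that $\mathcal R_n\ne0$ for large $q$.

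\emph{The roots are simple.} Put $y=\delta\rho$ with $\delta^2=\kappa/(iq\,\partial_zA_t(0))$, so that $\delta\to0$ as $q\to\infty$. Passing to the basis $\rho^{l-\nu}$ is a diagonal similarity transformation of $K_n$. In this basis $\delta K_n/\kappa=K_*+O(\delta)$. The matrix $K_*$ is induced by \eqref{H} with $\Delta=0$ and
\[
D_\pm=\partial_\rho\pm\left(\frac{\nu}{\rho}+\beta\rho\right),\qquad\beta=1 .
\]
This is the Landau level problem, and we keep $\beta$ as a parameter. Extracting the factor $e^{-\beta\rho^2/2}$ from $\chi$ turns $D_+$ into $\partial_\rho+\nu/\rho$ and $D_-$ into $\partial_\rho-\nu/\rho-2\beta\rho$. Then $L$ and $\tilde L$ are triangular with diagonal entries $-4\beta j$, where $j=0,\dots,n$ for $L$ and $j=1,\dots,n$ for $\tilde L$. Since $K_*$ anticommutes with $\sigma_3$, its eigenvalues are
\begin{equation}\label{landau}
\Lambda=0,\qquad\Lambda=\pm2i\sqrt{\beta j}\quad(j=1,\dots,n).
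\end{equation}
They are distinct. For large $q$ the roots of $\cP_n$ are therefore simple, and their spectral projectors obey $\Pi=\Pi_*+O(\delta)$. Write $\langle\mathcal B\rangle=\tr\Pi\mathcal B$.

\emph{Dipole amplitudes.} First-order perturbation theory gives $C_{n,a}=\langle N\rangle$. As $N=N_0+O(\delta^2)$ in the new basis, $C_{n,a}\to N_0\ne0$.

\emph{Yukawa amplitudes.} Now $C_{n,a}=i\langle\sigma_3N\rangle$. The eigenvector with $\Lambda=0$ lies in the upper slot, so on that branch $C_{n,a}\to iN_0\ne0$. For the other branches we use the identity
\[
\{K_n,\sigma_3N\}=2iMN+2iyh\,(\partial_zN)\,\sigma_1,
\]
which follows from \eqref{H} with $P=0$. Taking its trace with $\Pi$ gives
\[
k_{n,a}C_{n,a}=-\langle MN\rangle-\langle yh\,(\partial_zN)\,\sigma_1\rangle .
\]
Since $\partial_\beta K_*=i\rho\sigma_1$, Eq.~\eqref{landau} gives $\tr(\Pi_*\,i\rho\sigma_1)=\partial_\beta\Lambda=\Lambda/2$ at $\beta=1$. Therefore
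\begin{equation}
k_{n,a}C_{n,a}=-M_0N_0+\tfrac i2\,\kappa\Lambda N_1\,\delta+O(\delta^2).
\end{equation}
If $m\ne0$ the first term is non-zero. If $m=0$ the second term is non-zero. In all cases $\mathcal R_n\ne0$ for large $q$, which proves Result 3.

\section{First-order momenta and the exponent $1/4$}\label{app:quarter}

For $n=1$, Eq.~\eqref{K} gives
\begin{equation}
K_1=\begin{pmatrix}\Delta_0&2i\kappa&0\\ i(\alpha_1-\frac32h_1)&\bar\Delta_0&2i\kappa\\ \Delta_1&i(\alpha_1+\frac12h_1)&\Delta_0\end{pmatrix}.
\end{equation}
In the background \eqref{RN}, set $\tau=4\pi T=f'(1)$ and $b=6-3\tau$. Then $\tau h_1=b$, $\tau\alpha_1=iq\mu$ and $\tau\Delta_1=\Delta'(1)$, so
\begin{equation}\label{cubic}
\cP_1=(k-\Delta_0)^2(k-\bar\Delta_0)-(b-2iq\mu)(k-\Delta_0)+\tau\Delta'(1).
\end{equation}
For $\Delta=0$ we have $S_2(0)=0$ and $S_2(1)=2(b-2iq\mu)$. By Lemma 1 these two values fix $\hat S_2$, and \eqref{S2} follows.

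\emph{A double root.} Take $q=0$ and $T=T_c$, where $b>0$ by \eqref{facts}. With $\Delta=imr$ and $k=iu$ we get $\cP_1=-iG(u)$, where
\[
G(u)=(u-m)^2(u+m)+b(u-m)-\tau m .
\]
At $m=0$ this real cubic has a pair of non-real roots. At $m=\sqrt{b+\tau}$ we have $G(0)=0$ and $\partial_uG(0)=-\tau<0$, so it has three distinct real roots. The discriminant thus vanishes at some $m_*$ in between, and there is a real multiple root $u_*$. The conditions $\partial_uG=G=0$ read
\begin{equation}\label{double}
b=(m_*-u_*)(m_*+3u_*),\qquad \tau m_*=-2u_*(m_*-u_*)^2 .
\end{equation}
The second gives $u_*<0$. The first then gives $u_*>-m_*/3$ and $b<m_*^2$. Hence $b<m_*^2<b+\tau$, as stated in Result 4. The root is exactly double, since $\partial_u^2G=-2(m_*-3u_*)\ne0$.

\emph{Its splitting.} By \eqref{mf}, the change of $T$ affects \eqref{cubic} only at order $\phi_h^2$. With $k_*=iu_*$,
\[
\cP_1=-i(m_*-3u_*)(k-k_*)^2+E\,\phi_h+O\big(|k-k_*|^3,\ |\phi_h(k-k_*)|,\ \phi_h^2\big)
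\]
for some constant $E$. We compute it using $\tau\phi'(1)=m_\phi^2\phi_h+O(\phi_h^3)$.

For the dipole coupling, $P_0$ merely translates $k$ and does not contribute at a double root. The last term of \eqref{cubic} gives $E=p\mu\,(m_\phi^2-\tau)$. For the Yukawa coupling, $E=-ig\,(\partial_mG-m_\phi^2)$, and \eqref{double} gives
\[
\partial_mG=\frac{2(m_*-u_*)^2(m_*+u_*)}{m_*}>0 .
\]
Since $m_\phi^2<0$, we have $E\neq0$ in both cases. The two roots near $k_*$ are then
\begin{equation}
k-k_*=\pm\left(\frac{-iE\,\phi_h}{m_*-3u_*}\right)^{1/2}+O(\phi_h).
\end{equation}
With $\phi_h\simeq\gamma(T_c-T)^{1/2}$ this proves Result 4.

\section{Closed form of the constraints for a scalar probe}

On the metric \eqref{metric}, the equation $(\nabla^2-V(z))\Phi=0$ reads $k^2\Phi=\mathcal L\Phi$, with
\[
\mathcal L=z^{-1}\left(hR^{-d}\,\theta\,R^dh\,\theta-\kappa^2\nu^2\right)-R^2V .
\]
The only lowering term in $\mathcal Ly^\lambda$ is $\kappa^2(\lambda^2-\nu^2)y^{\lambda-2}$. Arguing as in Appendix~\ref{app:dirac}, the $n$ values of $k^2$ at $\nu=n$ are the eigenvalues of $\mathcal L$ on the quotient spanned by $y^{-n},y^{2-n},\dots,y^{n-2}$.

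The diagonal element of $\mathcal L^s$ is a polynomial in $(\lambda,\nu)$ of degree at most $2s$ that is even in $\nu$. Its sum telescopes to $\mathsf A(n,n)-\mathsf A(-n,n)$, with $\mathsf A$ even in its second argument. So $\sum_ak_{n,a}^{2s}$ is an odd polynomial in $n$ of degree at most $2s+1$. Multiplying it by its argument and taking a central difference of order $2n$ gives
\begin{equation}
\sum_{l=1}^n(-1)^l\,l\binom{2n}{n-l}\sum_{a=1}^lk_{l,a}^{2s}=0,\qquad 1\le s\le n-2 .
\end{equation}
These relations fix the first $n-2$ symmetric polynomials in the $k^2_{n,a}$ in terms of lower orders. This is the task performed recursively in Refs.~\cite{LRWletter,LRW}. For $n=3$ and $n=4$, Newton's identities turn them into Eqs.~(16), (18) and (19) of Ref.~\cite{LRWletter}.

\end{document}
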